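\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\mix}[2]{L^{#1}_tL^{#2}_x}
\newcommand{\HL}{\mathcal{M}}

\begin{document}

\title[A short proof of mass concentration]
{A short proof of mass concentration for the $L^2$-critical nonlinear
Schr\"odinger equations of higher orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35B44, 42B25}
\keywords{Schr\"odinger equations of higher orders, blow-up, mass concentration, maximal function}

\begin{abstract}
Chae, Hong and Lee proved that an $L^2$ solution of
$iu_t+(-\Delta)^{\al/2}u=\pm|u|^{2\al/d}u$, $\al>2$, which blows up at a finite
time $T^*$ concentrates mass in balls of radius $(T^*-t)^{1/\al}$. We deduce
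this theorem, and its analogue for the Hartree equation, from one pointwise
inequality. The proof uses only the ordinary Strichartz estimates and the
Hardy--Littlewood maximal theorem, and it gives an explicit lower bound for
the concentrated mass.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and $\al>2$. This note concerns the Cauchy problem
\begin{equation}\label{nls}
\begin{cases}
iu_t+(-\Delta)^{\frac\al2}u=\pm|u|^{\frac{2\al}d}u,\qquad (t,x)\in\R_+\times\R^d,\\
u(0,\cdot)=u_0\in L^2(\R^d),
\end{cases}
\end{equation}
where $(-\Delta)^{\al/2}$ is the Fourier multiplier with symbol $|\xi|^\al$.
The scaling $u\mapsto\lambda^{d/2}u(\lambda^\al t,\lambda x)$ preserves both the
equation and the mass $\|u(t)\|_2^2$. The case $\al=4$ comes from models of laser
beams with fourth order dispersion; see \cite{FIP}.

A solution which blows up at a finite time $T^*$ is said to concentrate mass if
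\begin{equation}\label{conc}
\limsup_{t\nearrow T^*}\ \sup_{y\in\R^d}\int_{B(y,(T^*-t)^{1/\al})}|u(t,x)|^2\,dx\ \ge\ \epsilon
\end{equation}
for some $\epsilon>0$ depending only on $d$, $\al$ and $\|u_0\|_2$. For the classical
equation, $\al=2$, this is due to Bourgain \cite{B} in the plane and to B\'egout
and Vargas \cite{BV} in other dimensions, and mixed norms were treated in
\cite{CHKLY}. Chae, Hong and Lee \cite{CHL} proved \eqref{conc} for all $\al>2$
and $d\ge2$. Our purpose is to give a short proof of their theorem.

We first fix the notion of solution. Write $U(t)=e^{it(-\Delta)^{\al/2}}$, and let
$F(u)$ denote the nonlinear term. A pair $(q,r)$ is \emph{$\al$-admissible} if
\[
\frac\al q+\frac dr=\frac d2,\qquad 2\le q\le\infty,\quad 2\le r<\infty .
\]
A \emph{solution} on $[0,T^*)$ is a function $u\in C([0,T^*);L^2)$ such that
\begin{equation}\label{duhamel}
u(t)=U(t)u_0-i\int_0^tU(t-\tau)F(u(\tau))\,d\tau,
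\end{equation}
where $F(u)\in\mix{\tilde q'}{\tilde r'}([0,t]\times\R^d)$ for some $\al$-admissible
$(\tilde q,\tilde r)$ and all $t<T^*$. These are the solutions produced by the
usual contraction argument, as in \cite{CHL}. By Strichartz's estimates
(Lemma \ref{stri}), all their $\al$-admissible norms are finite on compact
subintervals of $[0,T^*)$. They also conserve mass, because
\[
\|u(t)\|_2^2-\|u_0\|_2^2=2\operatorname{Im}\int_0^t\!\!\int_{\R^d}F(u)\,\overline u\,dx\,d\tau=0 .
\]
(The first equality is elementary for a forcing term in $\mix12$, and extends by
density and Lemma \ref{stri}; compare \cite{O}.) Blow-up at $T^*$ means that
\begin{equation}\label{blowup}
\|u\|_{\mix qr([0,T^*)\times\R^d)}=\infty\quad\text{for some $\al$-admissible pair $(q,r)$.}
\end{equation}

\begin{thm}\label{power}
Let $d\ge1$, $\al>2$ and $T^*<\infty$. If a solution $u$ of \eqref{nls} on $[0,T^*)$
satisfies \eqref{blowup}, then \eqref{conc} holds with
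\[
\epsilon=c\,\|u_0\|_2^{-\frac{2(d+2)}{\al-2}},\qquad c=c(d,\al)>0 .
\]
\end{thm}

This contains \cite[Theorem 1.1]{CHL}. The proof there follows Bourgain's
scheme. A bilinear estimate yields a refined Strichartz inequality, which is
iterated to split the datum into pieces with bounded Fourier transforms. The
free wave of each piece is localized to finitely many space-time boxes. One
piece and one box are then selected, and the size of the box is compared with
$T^*-t$. For $\al=4$, Pausader and Shao \cite[Lemma 3.2]{PS} obtained a refined
Strichartz inequality without bilinear estimates. They used the square function
and the gain of derivatives in $L^{2+4/d}_{t,x}$, a smoothing effect which goes
back to Kenig, Ponce and Vega \cite{KPV}. An inequality of that kind finds a
bubble in a free wave. To reach \eqref{conc} one must still transfer the bubble
to $u$ and bound its width in terms of the remaining time.

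We use the same gain of derivatives, and we keep Bourgain's first step, which is
to compare $u$ with a free wave $v$ on an interval where a Strichartz norm of $u$
is small. All the other steps are replaced by the pointwise inequality
\eqref{key}, in which a frequency cutoff is optimized at each point. That device
is Hedberg's \cite{H}. The resulting estimate, Proposition \ref{refined}, is a
space-time relative of the refined Sobolev inequalities in \cite{GMO,PP,VS}. The
closest of these, in statement and in proof, is Van Schaftingen's inequality
with a localized Morrey norm \cite{VS}. We add two observations. First, the
smoothing estimate tolerates a weight which is singular at $t=T^*$, and this
weight produces the radius $(T^*-t)^{1/\al}$. Second, in Hedberg's argument the low
frequencies can be taken from $u$ and the high frequencies from $v$, at the cost
of the maximal function of $u-v$. The mass is thus found directly in $u$.

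The nonlinearity enters the argument through a single estimate, so we can also
treat the $L^2$-critical Hartree equation
\begin{equation}\label{hartree}
\begin{cases}
iu_t+(-\Delta)^{\frac\al2}u=\pm(|x|^{-\al}*|u|^2)u,\\
u(0,\cdot)=u_0\in L^2(\R^d),
\end{cases}
\end{equation}
with the same notion of solution. The next statement contains
\cite[Theorem 1.2]{CHL}.

\begin{thm}\label{hart}
Let $2<\al<d$ and $T^*<\infty$. If a solution $u$ of \eqref{hartree} on $[0,T^*)$
satisfies \eqref{blowup}, then \eqref{conc} holds with
\[
\epsilon=c\,\|u_0\|_2^{2-\frac{2d(d+\al)}{\al(\al-2)}},\qquad c=c(d,\al)>0 .
\]
\end{thm}

Section 2 contains the linear estimates, and both theorems are deduced from them
in Section 3.

\section{Preliminary}

Implicit constants depend only on $d$ and $\al$, and in Lemma \ref{stri} also on the
admissible pairs. Throughout,
\[
p=2+\frac{2\al}d,\qquad \rho=2+\frac4d,\qquad s=\frac{\al-2}\rho .
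\]
The pair $(p,p)$ is $\al$-admissible. Since $\al>2$, we have $2<\rho<p$ and $s>0$.

The letters $N$ and $K$ range over $2^{\mathbb Z}$. Fix $\chi\in C_c^\infty(B(0,2))$ with
$\chi=1$ on $B(0,1)$. Let $P_{\le N}$ be the multiplier with symbol $\chi(\xi/N)$, and put
$P_N=P_{\le N}-P_{\le N/2}$. We write $\HL$ for the Hardy--Littlewood maximal operator
in $x$. The kernel of $P_{\le N}$ is $N^d\varphi(Nx)$ with $\varphi$ a Schwartz function, so
\begin{equation}\label{low}
|P_{\le N}g|\lesssim\HL g,\qquad
|P_{\le N}g|\lesssim N^{\frac d2}\sup_{y\in\R^d}\|g\|_{L^2(B(y,1/N))}.
\end{equation}
For the second bound, tile $\R^d$ by cubes of diameter $1/N$, apply the
Cauchy--Schwarz inequality on each cube, and sum using the decay of $\varphi$.

The following Strichartz estimates are standard. We recall their derivation.

\begin{lem}\label{stri}
For $f\in L^2(\R^d)$,
\begin{equation}\label{unit}
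\|U(t)P_1f\|_{L^\rho(\R^{1+d})}\lesssim\|P_1f\|_2 .
\end{equation}
If $(q,r)$ and $(\tilde q,\tilde r)$ are $\al$-admissible, then
\begin{equation}\label{adm}
\|U(t)f\|_{\mix qr}\lesssim\|f\|_2,\qquad
\Big\|\int_{\tau<t}U(t)U(\tau)^*G(\tau)\,d\tau\Big\|_{\mix qr}\lesssim\|G\|_{\mix{\tilde q'}{\tilde r'}} .
\end{equation}
\end{lem}

\begin{proof}
We use \cite[Theorem 1.2]{KT}: if operators $V(t)$ are uniformly bounded on $L^2$ and
$\|V(t)V(\tau)^*\|_{L^1\to L^\infty}\lesssim|t-\tau|^{-\sigma}$ with $\sigma>0$, then \eqref{adm} holds
with $V$ in place of $U$ for all pairs satisfying $1/q+\sigma/r=\sigma/2$, $q\ge2$,
$2\le r<\infty$.

The Hessian of $|\xi|^\al$ is nondegenerate for $\xi\ne0$. By stationary phase
\cite[Chapter VIII]{S}, the kernel of $U(t)\psi(D)$ is therefore $O((1+|t|)^{-d/2})$ for
each fixed $\psi\in C_c^\infty(\R^d\setminus\{0\})$. Choosing $\psi$ with $\psi(D)P_1=P_1$, and taking
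$V(t)=U(t)\psi(D)$ and $\sigma=d/2$, we get \eqref{unit}. By rescaling, and since $\al>2$,
\[
\|U(t)\|_{L^1\to L^\infty}\lesssim\sum_NN^d(1+N^\al|t|)^{-\frac d2}\lesssim|t|^{-\frac d\al}.
\]
Taking $V=U$ and $\sigma=d/\al$, we get \eqref{adm}.
\end{proof}

\subsection{Refinement of Strichartz's estimates}

\begin{lem}\label{major}
Let $f\in L^2(\R^d)$, $v(t)=U(t)f$ and $R=R(t)=|t|^{1/\al}$. There is a function $h\ge0$ with
$\|h\|_{L^\rho(\R^{1+d})}\lesssim\|f\|_2$ such that, almost everywhere and for all $N$,
\begin{equation}\label{high}
|v-P_{\le N}v|\lesssim N^{-s}h,\qquad |v|\lesssim R^sh .
\end{equation}
\end{lem}

\begin{proof}
Define $h$ by
\[
h^\rho=\sum_KK^{\al-2}\big(1+(KR)^{1-\al}\big)|P_Kv|^\rho .
\]
In the term $K=1$ the weight is $1+|t|^{\frac1\al-1}$, which is bounded for $|t|\ge1$ and
integrable on $[-1,1]$. By \eqref{unit} and Bernstein's inequality, the integral of
this term over $\R^{1+d}$ is
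\[
\lesssim\|P_1v\|_{L^\rho(\R^{1+d})}^\rho+\sup_t\|P_1v(t)\|_\rho^\rho\lesssim\|P_1f\|_2^\rho .
\]
For general $K$ put $f_K=K^{-d/2}f(\cdot/K)$, so that
$P_Kv(t,x)=K^{d/2}\,(U(K^\al t)P_1f_K)(Kx)$. Since $\al-2+d\rho/2=\al+d$, the $K$-th term for $f$
has the same integral as the term $K=1$ for $f_K$. Also $\|P_1f_K\|_2=\|P_Kf\|_2$. As
$\rho>2$, it follows that
\[
\|h\|_{L^\rho(\R^{1+d})}^\rho\lesssim\sum_K\|P_Kf\|_2^\rho\lesssim\|f\|_2^\rho .
\]
The definition of $h$ gives
\[
|P_Kv|\le K^{-s}h\qquad\text{and}\qquad|P_Kv|\le(KR)^{\frac1\rho}R^sh .
\]
Summing the first bound over $K>N$ proves the first inequality in \eqref{high}.
Summing the first bound over $K>1/R$ and the second over $K\le1/R$ proves the other.
\end{proof}

In the next estimate $u$ need not solve any equation.

\begin{prop}\label{refined}
Let $T\in\R$, let $I\subset(-\infty,T)$ be an interval, and let $m>0$. Suppose that
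$u\in C(I;L^2)$ satisfies
\[
\|u(t)\|_{L^2(B(y,(T-t)^{1/\al}))}\le m\qquad\text{for all }t\in I,\ y\in\R^d .
\]
Then for every $f\in L^2(\R^d)$,
\begin{equation}\label{main}
\|u\|_{L^p(I\times\R^d)}^p\lesssim\|u-U(t)f\|_{L^p(I\times\R^d)}^p+m^{p-\rho}\|f\|_2^\rho .
\end{equation}
\end{prop}

\begin{proof}
Translating time and replacing $f$ by $U(T)f$, we may assume $T=0$. Let $v$, $R$, $h$ be as
in Lemma \ref{major}, and put $w=u-v$. We claim that, almost everywhere in $I\times\R^d$,
\begin{equation}\label{key}
|v|\lesssim\HL w+mN^{\frac d2}+N^{-s}h\qquad\text{for all }N .
\end{equation}
If $1/N>R$, this follows from $|v|\lesssim R^sh$. If $1/N\le R$, then $u(t)$ has $L^2$ norm at
most $m$ on every ball of radius $1/N$, and we apply \eqref{low} and \eqref{high} to
\[
v=-P_{\le N}w+P_{\le N}u+(v-P_{\le N}v).
\]
This proves \eqref{key}. At each point choose $N$ with $N^{s+d/2}\sim h/m$, or let $N\to0$
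if $h=0$. Since $s+\frac d2=\frac d2\cdot\frac p\rho$ and $|w|\le\HL w$, we obtain
\[
|u|^p\le(|v|+|w|)^p\lesssim(\HL w)^p+m^{p-\rho}h^\rho .
\]
Integrate over $I\times\R^d$. The boundedness of $\HL$ on $L^p(\R^d)$ and the bound for $h$ in
Lemma \ref{major} give \eqref{main}.
\end{proof}

\section{Proof of Theorems}

\begin{proof}[Proof of Theorem \ref{power}]
Since $|F(u)|=|u|^{p-1}$, every interval $I\subset[0,T^*)$ satisfies
\begin{equation}\label{nonlin}
\|F(u)\|_{L^{p'}(I\times\R^d)}\le\Lambda\|u\|_{L^p(I\times\R^d)}^{p-1}
\end{equation}
with $\Lambda=1$. We keep track of $\Lambda$ for use in the next proof. If $u$ belonged to
$L^p([0,T^*)\times\R^d)$, then \eqref{duhamel}, \eqref{adm} and \eqref{nonlin} would make all its
$\al$-admissible norms on $[0,T^*)$ finite, contrary to \eqref{blowup}. Hence
$\|u\|_{L^p([0,T^*)\times\R^d)}=\infty$.

Fix $a\in[0,T^*)$ and set
\[
m(a)=\sup_{a<t<T^*}\ \sup_{y\in\R^d}\|u(t)\|_{L^2(B(y,(T^*-t)^{1/\al}))}\in(0,\|u_0\|_2].
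\]
For any $\eta>0$ there is, by continuity, an interval $I=(a,b)$ with $b<T^*$ and
$\|u\|_{L^p(I\times\R^d)}=\eta$. Let $f=U(-a)u(a)$, so that $\|f\|_2=\|u_0\|_2$. Duhamel's formula from
time $a$, together with \eqref{adm} and \eqref{nonlin}, gives
$\|u-U(t)f\|_{L^p(I\times\R^d)}\lesssim\Lambda\eta^{p-1}$. By Proposition \ref{refined} with $T=T^*$,
\[
\eta^p\le C(\Lambda\eta^{p-2})^p\,\eta^p+C\,m(a)^{p-\rho}\|u_0\|_2^\rho,\qquad C=C(d,\al).
\]
Choose $\eta$ so that $C(\Lambda\eta^{p-2})^p=\frac12$. Since $\frac p{p-\rho}=\frac{d+\al}{\al-2}$, we conclude that
\begin{equation}\label{final}
m(a)^2\gtrsim\|u_0\|_2^2\Big(\frac\eta{\|u_0\|_2}\Big)^{\frac{2(d+\al)}{\al-2}},\qquad\eta\sim\Lambda^{-\frac d{2\al}} .
\end{equation}
This bound does not depend on $a$, and $m(a)^2$ tends to the left side of \eqref{conc} as
$a\nearrow T^*$. With $\Lambda=1$ the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hart}]
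Define $\ell\in(2,p)$ by $\frac1\ell=(1-\frac\al d)\frac12+\frac\al d\cdot\frac1p$. Then
\[
\frac1{p'}=\frac\al{d+\al}+\frac1p,\qquad 1+\frac\al{d+\al}=\frac\al d+\frac2\ell .
\]
The inequalities of H\"older and Hardy--Littlewood--Sobolev therefore give, at each time,
\[
\|F(u)\|_{p'}\le\big\||x|^{-\al}*|u|^2\big\|_{\frac{d+\al}\al}\|u\|_p
\lesssim\|u\|_\ell^2\,\|u\|_p\le\|u_0\|_2^{2-\frac{2\al}d}\|u\|_p^{p-1}.
\]
Taking the $L^{p'}$ norm in time, we get \eqref{nonlin} with $\Lambda=C\|u_0\|_2^{2-2\al/d}$. Apart
from conservation of mass, \eqref{nonlin} is the only property of $F$ used in the
preceding proof. Hence \eqref{final} holds with $\eta\sim\|u_0\|_2^{1-d/\al}$, which gives the
stated value of $\epsilon$.
\end{proof}

\end{document}
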